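\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,fullpage,setspace,microtype}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{construction}{Construction}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\rk}{rk}

\title{An asymptotic Katona theorem for matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\onehalfspacing
\begin{abstract}
For a matroid $M$, call a family of subsets of its ground set \emph{circuit-intersecting} if any two members share a circuit, and let $m(M)\le 1/2$ be the largest density of such a family.
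We determine $1/2-m(M)$ for every matroid up to an absolute constant factor: it has the order of $\rho(M)=\min_T \rk(T)/\sqrt{|T|}$.
As $\rho(M)\to0$ it is asymptotic to $\rho(M)/\sqrt{2\pi}$, the value given by Katona's construction on a single subset.
This characterizes the minor-closed classes in which density $1/2$ can be approached by simple matroids.
We also find the limiting density in the version with many colors.
\end{abstract}
\maketitle

\section{Introduction}

All matroids below have a finite nonempty ground set $E$, and $\rk$ denotes the rank function.
A \emph{circuit} is a minimal dependent set, and a matroid is \emph{simple} if it has no circuit with one or two elements.
The \emph{density} of a family $\F\subseteq 2^E$ is $\mu(\F)=|\F|/2^{|E|}$.
We call $\F$ \emph{circuit-intersecting} in a matroid $M$ if $F\cap F'$ contains a circuit of $M$ for all $F,F'\in\F$, and we write $m(M)$ for the largest density of such a family.

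Complementary sets share nothing, so $m(M)\le1/2$.
For the uniform matroid of rank $r$ on $n$ elements, the condition says that any two members have more than $r$ common elements, and the extremal families were found by Katona~\cite{Katona}.
When $n-r$ is odd, one takes all sets of size greater than $(n+r)/2$.
For $r=o(\sqrt n)$ the maximum density is $1/2-(1+o(1))r/\sqrt{2\pi n}$.

Chung, Graham, Frankl and Shearer~\cite{CGFS} studied the general problem in which every pairwise intersection must contain a member of a prescribed family.
Ellis, Filmus and Friedgut~\cite{EFF} proved that the maximum density is $1/8$ for the odd cycles of a complete graph, and also for odd linear dependencies among nonzero vectors over $\mathbb F_2$.
Sharp or nearly sharp bounds for large cliques and long arithmetic progressions have recently been obtained in~\cite{FH,KNST}.

It is often difficult even to decide whether the trivial bound $1/2$ can be improved by a constant.
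For the cycles of a simple graph, that is, for simple graphic matroids, this was done only recently by Gillott~\cite{Gillott}, using a new concentration inequality.
Han and Wang~\cite{HW} combined his inequality with Pl\"unnecke's inequality to treat the path with three edges, proving a conjecture of Alon.
Keevash~\cite{Keevash} then applied their method to three-term progressions.

Thus the trivial bound is asymptotically attained for uniform matroids of small rank, and is not attained for simple graphic matroids.
We answer the resulting question for all matroids: how far is $m(M)$ from $1/2$?
The answer depends on a single parameter,
\[
 \rho(M)=\min_{\varnothing\ne T\subseteq E}\frac{\rk(T)}{\sqrt{|T|}}\in[0,1].
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that every matroid $M$ satisfies
\[
 c\,\rho(M)\le \frac12-m(M)\le\rho(M).
\]
Moreover, uniformly over all matroids,
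\[
 m(M)=\frac12-(1+o(1))\frac{\rho(M)}{\sqrt{2\pi}}\qquad\text{as }\rho(M)\to0.
\]
\end{theorem}

No representability or symmetry is assumed, and the error term does not depend on the size or the rank of $M$.
A set of edges of rank $r$ in a simple graph has at most $\binom{r+1}2\le r^2$ elements.
So simple graphic matroids have $\rho=1$, and Gillott's result on cycles is a special case.
The theorem does not give the exact value of $m(M)$, which remains open; see Section~\ref{sec:concluding}.

\subsection{Some extensions}

Our first consequence is a dichotomy for minor-closed classes.

\begin{corollary}\label{cor:minor}
Let $\mathcal M$ be a minor-closed class of matroids.
The values $m(M)$, for simple $M\in\mathcal M$, come arbitrarily close to $1/2$ if and only if $\mathcal M$ contains all simple matroids of rank two, or all matroids representable over some finite field.
\end{corollary}

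In particular there is a constant gap for the simple members of every proper minor-closed class of binary matroids.
We also obtain a hypergraph version of Gillott's result, with a constant independent of the uniformity.
A \emph{mod $2$ cycle} is a nonempty $s$-uniform hypergraph in which every set of $s-1$ vertices lies in an even number of edges.

\begin{corollary}\label{cor:hyper}
Let $n\ge s\ge2$.
A family of $s$-uniform hypergraphs on $[n]$ in which any two members share a mod $2$ cycle has density at most $1/2-c$.
\end{corollary}

Next, let $m_k(M)$ be the largest density of a family $\F$ such that, for all $F,F'\in\F$, every $k$-coloring of $F\cap F'$ has a monochromatic circuit.
For large $k$ we determine this quantity over its whole range.
Let $\Phi$ and $\varphi$ be the standard normal distribution function and density.

\begin{theorem}\label{thm:colors}
As $k\to\infty$, we have $m_k(M)=\Phi(-k\rho(M))+o(1)$ uniformly over all matroids $M$.
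\end{theorem}

\noindent
\textbf{Remark}.
The families attaining these bounds are Katona's, placed on a set that attains $\rho(M)$.

\begin{construction}\label{cons:katona}
Write $\rho=\rho(M)$.
If $\rho=0$, then $M$ has a loop, and the sets containing it show that $m(M)=m_k(M)=1/2$.
Suppose that $0<\rho<1$, let $T$ attain $\rho$, and put $r=\rk(T)$.
Since $r\ge1$, we have $|T|\ge\rho^{-2}$.
Delete at most one element of $T$ to obtain a set $T'$ whose size $t$ has parity opposite to $r$. Then $t\ge(1-\rho^2)|T|$.
Let
\[
 \F=\{F\subseteq E:\ 2|F\cap T'|-t>r\}.
\]
Two members share more than $r$ elements of $T$, so $\F$ is circuit-intersecting.
For a uniformly random $F$, the variable $2|F\cap T'|-t$ is symmetric about zero and takes at most $r$ values in $[-r,r]$, each with probability at most $\sqrt{2/(\pi t)}$.
Hence
\begin{equation}\label{eq:construction}
 \frac12-m(M)\le\frac r{\sqrt{2\pi t}}\le\frac{\rho}{\sqrt{2\pi(1-\rho^2)}}.
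\end{equation}
\end{construction}

\subsection{Proof ideas}

We regard $2^E$ as the group $\Gamma=\mathbb F_2^E$ under symmetric difference, and write $\one$ for the element $E$.
Let $\I$ be the family of independent sets of $M$ and let $k\I$ be its $k$-fold sumset.
Since $\I$ is closed under taking subsets, $k\I$ consists exactly of the unions of $k$ independent sets.

Suppose that no pairwise intersection of $\F$ belongs to $k\I$.
If $F+Y=F'+\one$ with $F,F'\in\F$, then $F\cap F'\subseteq Y$, and so $Y\notin k\I$.
Thus $\F+k\I$ misses $\F+\one$, and, as in~\cite{Gillott,HW},
\begin{equation}\label{eq:disjoint}
 \mu(\F+k\I)\le1-\mu(\F).
\end{equation}
We therefore want to show that adding $\I$ enlarges every family of density at most $1/2$.

Gillott enlarges a family by adding a sparse random set whose elements are chosen independently.
Such a set need not belong to $\I$, even if its vector of probabilities is a convex combination of independent sets.
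For example, a random graph with edge probability $3/(2n)$ has cycles with high probability.
The idea of Han and Wang~\cite{HW} is to prove the growth for a sumset of the permitted perturbations, and to return to the perturbations themselves by Pl\"unnecke's inequality.
They use two summands, since a forest is a sum of two star forests.

We use $k\approx\theta/\rho(M)$ summands, where $\theta$ is a small constant.
When $k$ is large, the random set can be covered by essentially the number of independent sets that its probabilities predict.
Together with a version of Gillott's inequality that has the sharp Gaussian constant, this shows that adding $k\I$ multiplies the size of every family of density at most $1/2$ by at least $2\Phi(2\theta)-o(1)$.
For small $\theta$, taking the $k$th root in Pl\"unnecke's inequality loses nothing to first order.
This is why the method gives the constant $1/\sqrt{2\pi}$.

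\subsection{Organization}
Section~\ref{sec:sumset} contains two facts about sumsets.
Section~\ref{sec:noise} proves the sharp noise lemma, which does not involve matroids.
In Section~\ref{sec:matroid} we cover the noise by independent sets and deduce the growth estimate for $k\I$.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:mainproof} and the extensions in Section~\ref{sec:further}.
We end with a question in Section~\ref{sec:concluding}.

\section{Sumset input}\label{sec:sumset}

We need Pl\"unnecke's inequality for an arbitrary number of summands; see also~\cite[Theorem 3.1]{Petridis}.

\begin{lemma}[Pl\"unnecke~\cite{Plunnecke}]\label{lem:plunnecke}
Suppose that $A,B$ are nonempty finite sets in an abelian group and $|A+B|\le R|A|$.
For every integer $k\ge1$, some nonempty $X\subseteq A$ satisfies $|X+kB|\le R^k|X|$. \qed
\end{lemma}

The set $X$ may be very small.
The next lemma shows that it is enough to prove growth for large sets.
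It is extracted from the proof of~\cite[Lemma 2.2]{HW}, an argument with atoms in the sense of Hamidoune~\cite{Hamidoune}.
Using that lemma as stated would cost us a factor of two.

\begin{lemma}[Large minimizer]\label{lem:atom}
Let $S\subseteq\Gamma$ contain $0$ and generate $\Gamma$.
Let $\lambda$ be the least value of $|X+S|/|X|$ over nonempty $X\subseteq\Gamma$ with $\mu(X)\le1/2$.
If $\lambda<2$, then this value is attained by a set $X$ with $1/4<\mu(X)\le1/2$.
\end{lemma}

\begin{proof}
Take a smallest set $X$ attaining $\lambda$, and suppose that $\mu(X)\le1/4$.
For $t\in S$, let $U=X\cup(X+t)$ and $V=X\cap(X+t)$.
Then $\mu(U)\le1/2$, and $V\ne\varnothing$ because $|U|\le|X+S|<2|X|$.
The union of $X+S$ and $X+t+S$ is $U+S$, and their intersection contains $V+S$.
Therefore
\[
 |U+S|+|V+S|\le2|X+S|=\lambda|U|+\lambda|V|.
\]
By the definition of $\lambda$, both $U$ and $V$ attain it, and so $V=X$.
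Thus $X$ is invariant under every element of a generating set.
This gives $X=\Gamma$, a contradiction.
\end{proof}

\section{Noise input}\label{sec:noise}

In this section and the next, $E=[n]$ and we write points of $\Gamma$ as vectors $x\in\{-1,1\}^n$.
For $Y\subseteq[n]$, the point $x+Y$ is obtained by changing the signs in $Y$.
The \emph{boundary} $\partial A$ of $A\subseteq\Gamma$ is the set of points, inside or outside $A$, whose membership in $A$ can be altered by changing one sign.
For $\theta>0$ put
\[
 G_\theta(a)=\Phi\bigl(\Phi^{-1}(a)+2\theta\bigr),\qquad G_\theta(0)=0,\quad G_\theta(1)=1.
\]
This function is continuous and increasing on $[0,1]$.
It is also concave, since its derivative is $\exp(-2\theta\Phi^{-1}(a)-2\theta^2)$.

A \emph{$\theta$-strategy} is a sequence of functions $q_i=q_i(x_1,\dots,x_{i-1})$, $i\in[n]$, such that $|q_i|\le1/8$ and $\sum_iq_i^2\le\theta^2$ at every point $x$.
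It defines probabilities
\[
 P_i=P_i(x)=|q_i|-q_ix_i\in[0,2|q_i|].
\]
For $P\in[0,1]^n$, let $Y_P$ be the random set containing each $i$ independently with probability $P_i$.
If $y=x+Y_{P(x)}$, then
\begin{equation}\label{eq:z}
 z_i:=\Ex[y_i\mid x]=(1-2P_i)x_i=(1-2|q_i|)x_i+2q_i.
\end{equation}
We first check that this noise cannot make a small set likely.

\begin{lemma}\label{lem:small}
Fix a $\theta$-strategy, let $x$ be uniform, and let $y=x+Y_{P(x)}$.
Then $\Prob(y\in D)\le e^{2\theta^2}\mu(D)^{1/2}$ for every $D\subseteq\Gamma$.
\end{lemma}

\begin{proof}
Reveal the pairs $(x_i,y_i)$ in order.
Given the earlier pairs, $x_i$ is uniform, so $y_i=\pm1$ with probabilities $(1\pm2q_i)/2$.
Put $L=\prod_i(1+2q_iy_i)$.
Successive conditioning gives $\Ex[L^{-1}1_{y=w}]=2^{-n}$ for each $w\in\Gamma$, and also $\Ex[L/\prod_i(1+4q_i^2)]=1$.
The second identity implies $\Ex L\le e^{4\theta^2}$.
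By the Cauchy--Schwarz inequality,
\[
 \Prob(y\in D)^2\le\Ex[L^{-1}1_{y\in D}]\,\Ex L\le e^{4\theta^2}\mu(D).\qedhere
\]
\end{proof}

The next lemma sharpens Gillott's inequality~\cite[Theorem 3.1]{Gillott} for sets with small boundary.
The idea of choosing the noise probabilities while exposing $x$ is his.
The use of the Gaussian profile along a martingale follows the proofs of the Gaussian isoperimetric inequality by Bobkov~\cite{Bobkov} and by Barthe and Maurey~\cite{BM}.

\begin{lemma}[Sharp noise]\label{lem:noise}
For all $\theta,\varepsilon>0$ there are $\beta,\delta>0$ with the following property, for every $n$.
If $A\subseteq\Gamma$ and $\mu(\partial A)\le\beta$, then there is a $\theta$-strategy for which the points $x$ satisfying
\[
 \Prob\bigl(x+Y_{P(x)}\in A\bigr)\ge\delta
\]
form a set of density at least $G_\theta(\mu(A))-\varepsilon$.
\end{lemma}

\begin{proof}
Choose $0<\delta<\min\{1/2,\varepsilon/4\}$ such that $G_\theta(a)\le a+\varepsilon/4$ whenever $a\in[0,1]\setminus[\delta,1-\delta]$.
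We shall then choose $\eta>0$ small in terms of $\theta,\varepsilon,\delta$, and finally $\beta$ small in terms of all of these.

Let $f,h:[-1,1]^n\to[0,1]$ be the multilinear extensions of the indicators of $A$ and $\partial A$.
Let $x$ be uniform.
We define the strategy one coordinate at a time.
With $z_i$ as in~\eqref{eq:z}, put
\[
 a_i=f(z_1,\dots,z_i,0,\dots,0),\qquad b_i=h(z_1,\dots,z_i,0,\dots,0).
\]
Thus $a_0=\mu(A)$, while $a_n$ and $b_n$ are the conditional probabilities, given $x$, that $x+Y_{P(x)}$ lies in $A$ and in $\partial A$.
By multilinearity,
\[
 a_i=a_{i-1}+d_iz_i,\qquad\text{where } d_i=(\partial_if)(z_1,\dots,z_{i-1},0,\dots,0).
\]
We have $|\partial_if|\le h$ on $\{-1,1\}^n$, and averaging gives $|d_i|\le b_{i-1}$.

Let $\tau$ be the first index $i\ge0$ at which $a_i\notin[\delta,1-\delta]$, or $b_i>\eta$, or $i=n$.
Start with $s_0=\theta$.
For $1\le i\le\tau$, set
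\[
 u_i=\Phi^{-1}(a_{i-1}),\qquad v_i=\frac{d_i}{\varphi(u_i)},\qquad q_i=s_{i-1}v_i,\qquad s_i=s_{i-1}\sqrt{1-v_i^2},
\]
and for $i>\tau$ set $q_i=0$.
The event $\{i\le\tau\}$ and the value $q_i$ depend only on $x_1,\dots,x_{i-1}$.
For $i\le\tau$ we have $|d_i|\le\eta$.
So, if $\eta$ is small enough, then $|v_i|\le1/2$, $|q_i|\le1/8$ and $a_i\in[\delta/2,1-\delta/2]$.
Since $q_i^2=s_{i-1}^2-s_i^2$, we have defined a $\theta$-strategy.

Put $W_i=\Phi^{-1}(a_i)+2s_i$ for $0\le i\le\tau$, allowing $W_0=\pm\infty$ if $a_0\in\{0,1\}$.
We claim that
\begin{equation}\label{eq:almost}
 \Ex\,\Phi(W_\tau)\ge G_\theta(\mu(A))-C\eta,
\end{equation}
where $C$, like the implied constants below, depends only on $\theta$ and $\delta$.
Fix $1\le i\le\tau$.
The first two derivatives of $\Phi^{-1}$ at $a_{i-1}$ are $1/\varphi(u_i)$ and $u_i/\varphi(u_i)^2$.
Also $z_i^2=1+O(|d_i|)$.
Taylor's theorem gives
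\[
 W_i-W_{i-1}=v_iz_i+\Bigl(\frac{u_i}2-s_{i-1}\Bigr)v_i^2+O(|d_i|^3).
\]
Since $\Phi''(w)=-w\varphi(w)$ and $W_{i-1}=u_i+2s_{i-1}$, a second application gives
\[
 \Phi(W_i)-\Phi(W_{i-1})=\varphi(W_{i-1})\bigl(v_iz_i-2s_{i-1}v_i^2\bigr)+O(|d_i|^3).
\]
By~\eqref{eq:z}, the mean of $z_i$ given $x_1,\dots,x_{i-1}$ is $2q_i=2s_{i-1}v_i$.
The main term therefore has conditional mean zero.
To sum the errors, note that $d_iq_i\ge0$ and $|z_i|\ge1/2$ for every $i\in[n]$, so
\[
 \Ex[a_i^2-a_{i-1}^2\mid x_1,\dots,x_{i-1}]\ge4a_{i-1}d_iq_i+d_i^2/4\ge d_i^2/4.
\]
Hence $\Ex\sum_id_i^2\le4$ and $\Ex\sum_{i\le\tau}|d_i|^3\le4\eta$.
As $\Phi(W_0)=G_\theta(\mu(A))$, this proves~\eqref{eq:almost}.

After time $\tau$ we have $z_i=x_i$, so the conditional means of $a_n$ and $b_n$ given $x_1,\dots,x_\tau$ are $a_\tau$ and $b_\tau$.
By Markov's inequality and Lemma~\ref{lem:small},
\begin{equation}\label{eq:boundary}
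 \Prob(b_\tau>\eta)\le\frac{\Ex b_n}{\eta}\le\frac{e^{2\theta^2}\sqrt\beta}{\eta}.
\end{equation}
Let $p$ be the conditional probability that $a_n\ge\delta$, given $x_1,\dots,x_\tau$.
If $a_\tau\notin[\delta,1-\delta]$, then
\[
 p\ge a_\tau-\delta\ge G_\theta(a_\tau)-\varepsilon/2\ge\Phi(W_\tau)-\varepsilon/2.
\]
If $a_\tau\in[\delta,1-\delta]$ and $b_\tau\le\eta$, then $\tau=n$ and $p=1$.
Taking expectations and using~\eqref{eq:almost} and~\eqref{eq:boundary}, we obtain
\[
 \Prob(a_n\ge\delta)\ge G_\theta(\mu(A))-C\eta-\frac\varepsilon2-\frac{e^{2\theta^2}\sqrt\beta}{\eta}.
\]
This is at least $G_\theta(\mu(A))-\varepsilon$ when $\eta$ and then $\beta$ are small enough.
\end{proof}

\section{Matroid input}\label{sec:matroid}

We use the matroid covering theorem.

\begin{lemma}[Edmonds~\cite{Edmonds}]\label{lem:edmonds}
Let $K$ be a positive integer.
A set $Y\subseteq E$ belongs to $K\I$ if and only if $|T|\le K\rk(T)$ for all $T\subseteq Y$. \qed
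\end{lemma}

In the next two lemmas, $\theta,\zeta>0$ are fixed, $k\ge1$ is real, and $M$ is a matroid with $\rho(M)\ge\theta/k$.
Thus $M$ has no loops, and
\begin{equation}\label{eq:size}
 |T|\le\bigl(k\rk(T)/\theta\bigr)^2\qquad\text{for all }T\subseteq E.
\end{equation}
The notation $o(1)$ refers to $k\to\infty$, at a rate depending only on $\theta$ and $\zeta$.
We write $P(T)=\sum_{i\in T}P_i$.

\begin{lemma}\label{lem:balance}
For every $\theta$-strategy, a proportion $1-o(1)$ of the points $x$ have the property that $P=P(x)$ satisfies
\begin{equation}\label{eq:polytope}
 P(T)\le(1+2\zeta)k\rk(T)\qquad\text{for all }T\subseteq E.
\end{equation}
\end{lemma}

\begin{proof}
As $P\ge0$, it suffices to consider flats $T$ of rank $r\ge1$.
By~\eqref{eq:size} and the Cauchy--Schwarz inequality, $\sum_{i\in T}|q_i|\le kr$.
So we need to show that $-\sum_{i\in T}q_ix_i\le2\zeta kr$.

Fix $r$, and call $i$ \emph{heavy} if $|q_i|\ge\zeta\theta^2/(kr)$.
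By~\eqref{eq:size}, the other elements of $T$ contribute at most $\zeta kr$ to this sum.
There are at most $N_r=\lfloor(kr/(\zeta\theta))^2\rfloor$ heavy elements in $E$, and we number them in increasing order.
For $J\subseteq[N_r]$ with $|J|\le r$, let $D_J$ be the set of heavy elements $i$ that lie in the closure of
\[
 \{j\le i:\ j\text{ is heavy and its number belongs to }J\}.
\]
The heavy elements of any flat of rank $r$ form one of the sets $D_J$.
Indeed, scan them in increasing order, choose a basis of them greedily, and let $J$ record the numbers of the chosen elements.

For fixed $J$, whether $i\in D_J$ is determined by $x_1,\dots,x_{i-1}$.
Successive conditioning, with $\cosh w\le e^{w^2/2}$ and $\sum_iq_i^2\le\theta^2$, gives
\[
 \Ex\exp\Bigl(-t\sum_{i\in D_J}q_ix_i\Bigr)\le e^{t^2\theta^2/2}\qquad(t>0).
\]
Hence $-\sum_{i\in D_J}q_ix_i>\zeta kr$ with probability at most $\exp(-\zeta^2k^2r^2/(2\theta^2))$.
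The probability that~\eqref{eq:polytope} fails is therefore at most
\[
 \sum_{r\ge1}(N_r+1)^r\exp\Bigl(-\frac{\zeta^2k^2r^2}{2\theta^2}\Bigr).
\]
This is $o(1)$, since for large $k$ we have $\log(N_r+1)\le\zeta^2k^2r/(4\theta^2)$ for all $r\ge1$.
\end{proof}

We now pass from the probabilities to the random set.
General sampling theorems for matroids, such as Karger's~\cite{Karger}, require the number of independent sets to grow logarithmically with the rank.
Here the bound on $\sum_iP_i^2$ removes this requirement, provided that we take the union bound over \emph{pairs} of bases of a flat.

\begin{lemma}[Covering]\label{lem:cover}
Suppose that $P\in[0,1]^n$ satisfies~\eqref{eq:polytope} and $\sum_iP_i^2\le4\theta^2$.
Let $K=\lceil(1+3\zeta)k\rceil+2$.
Then $\Prob(Y_P\notin K\I)=o(1)$.
\end{lemma}

\begin{proof}
If $Y_P\notin K\I$, then by Lemma~\ref{lem:edmonds} there is a nonempty $T\subseteq Y_P$ with $|T|\ge K\rk(T)$.
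Take a minimal such set, and let $r=\rk(T)\ge1$.
Minimality gives $|T|=Kr$, and $|T'|\le K\rk(T')$ for all $T'\subseteq T$.
By Lemma~\ref{lem:edmonds} again, $T$ is a union of $K$ independent sets, which must be disjoint bases of its closure.
Thus $Y_P$ contains two disjoint bases $B,B'$ of a flat of rank $r$, together with at least $(1+3\zeta)kr$ further elements of that flat.

Write $P^B=\prod_{i\in B}P_i$.
For fixed $B$ and $B'$, the number of further elements is independent of the event $B\cup B'\subseteq Y_P$, and has mean at most $(1+2\zeta)kr$.
By Chernoff's inequality, the configuration occurs with probability at most $P^BP^{B'}e^{-\gamma kr}$, where $\gamma=\gamma(\zeta)>0$.

By~\eqref{eq:size}, a flat of rank $r$ has at most $(kr/\theta)^{2r}/r!$ bases.
Sum over ordered pairs $B,B'$ of independent $r$-sets with the same closure.
Since $2P^BP^{B'}\le(P^B)^2+(P^{B'})^2$, we get
\[
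 \sum_{B,B'}P^BP^{B'}
 \le\frac{(kr/\theta)^{2r}}{r!}\sum_{|B|=r}(P^B)^2
 \le\frac{(kr/\theta)^{2r}}{r!}\cdot\frac{(4\theta^2)^r}{r!}
 \le(2ek)^{2r}.
\]
Therefore $\Prob(Y_P\notin K\I)\le\sum_{r\ge1}(4e^2k^2e^{-\gamma k})^r=o(1)$.
\end{proof}

These lemmas give a Gaussian isoperimetric inequality for $k\I$.

\begin{proposition}[Matroid boost]\label{prop:boost}
For all $\theta,\varepsilon>0$ there is $k_0$ such that, for every integer $k\ge k_0$, every matroid with $\rho(M)\ge\theta/k$ and every $A\subseteq\Gamma$,
\[
 \mu(A+k\I)\ge G_\theta(\mu(A))-\varepsilon.
\]
\end{proposition}

\begin{proof}
Choose $0<\zeta<1/5$ with $5\zeta\theta\le\varepsilon/3$, and put $\theta'=(1-5\zeta)\theta$ and $k'=(1-5\zeta)k$.
Then $\rho(M)\ge\theta'/k'$, and $G_{\theta'}\ge G_\theta-\varepsilon/3$ because $\varphi\le1/2$.
Let $\beta,\delta$ be given by Lemma~\ref{lem:noise} for $\theta'$ and $\varepsilon/3$.

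Put $A_0=A$ and $A_j=A+j\I$.
Since $\I$ contains the empty set and all singletons, these sets increase with $j$, and $\partial A_j\subseteq A_{j+1}\setminus A_{j-1}$ for $j\ge1$.
So $\sum_{j\ge1}\mu(\partial A_j)\le2$.
For large $k$ we can therefore fix $1\le j\le\zeta k$ with $\mu(\partial A_j)\le\beta$.

Apply Lemma~\ref{lem:noise} to $A_j$, and apply Lemmas~\ref{lem:balance} and~\ref{lem:cover} to the resulting strategy, with parameters $\theta',k',\zeta$.
The hypothesis on $\sum_iP_i^2$ holds because $P_i\le2|q_i|$.
Let $K=\lceil(1+3\zeta)k'\rceil+2$.
For large $k$, the points $x$ satisfying
\[
 \Prob(x+Y_{P(x)}\in A_j)\ge\delta>\Prob(Y_{P(x)}\notin K\I)
\]
have density at least $G_{\theta'}(\mu(A_j))-2\varepsilon/3\ge G_\theta(\mu(A))-\varepsilon$.
Each of them lies in $A_j+K\I$.
This set is contained in $A+k\I$, since $j+K\le(1-\zeta)k+3\le k$ for large $k$.
\end{proof}

The additive error makes Proposition~\ref{prop:boost} useless for very small sets, but Lemma~\ref{lem:atom} covers these too.

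\begin{corollary}[Matroid boosters]\label{cor:booster}
For all $\theta,\varepsilon>0$ there is a positive integer $k_1$ such that, for every integer $k\ge k_1$, every matroid with $\rho(M)\ge\theta/k$ and every $X\subseteq\Gamma$ with $\mu(X)\le1/2$,
\[
 |X+k\I|\ge\bigl(2\Phi(2\theta)-\varepsilon\bigr)|X|.
\]
\end{corollary}

\begin{proof}
The set $S=k\I$ contains $0$ and all singletons, so it generates $\Gamma$.
Define $\lambda$ as in Lemma~\ref{lem:atom}.
There is nothing to prove if $\lambda\ge2$.
Otherwise $\lambda$ is attained by a set of density $a\in(1/4,1/2]$.
Proposition~\ref{prop:boost}, with error $\varepsilon/4$, and the concavity of $G_\theta$ give
\[
 \lambda\ge\frac{G_\theta(a)}a-\varepsilon\ge2G_\theta(1/2)-\varepsilon=2\Phi(2\theta)-\varepsilon.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}

It remains to return from $k\I$ to $\I$.

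\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\rho=\rho(M)$ and $g=1/2-m(M)$.
By Construction~\ref{cons:katona} we may assume that $\rho>0$.
The bound $g\le\rho$ is trivial for $\rho\ge1/2$ and follows from~\eqref{eq:construction} otherwise.
The same inequality gives $g\le(1+o(1))\rho/\sqrt{2\pi}$ as $\rho\to0$.

For the lower bounds on $g$ we may assume that $g\le1/4$, by taking $c\le1/4$.
Let $\F$ be a circuit-intersecting family of density $1/2-g$.
By~\eqref{eq:disjoint} with one summand,
\[
 \frac{|\F+\I|}{|\F|}\le\frac{1+2g}{1-2g}\le\exp\Bigl(\frac{4g}{1-2g}\Bigr).
\]
Suppose that $k\ge k_1(\theta,\varepsilon)$ and $k\ge\theta/\rho$.
Apply Lemma~\ref{lem:plunnecke} to $\F$ and $\I$, and apply Corollary~\ref{cor:booster} to the resulting nonempty set $X\subseteq\F$.
We obtain
\begin{equation}\label{eq:root}
 2\Phi(2\theta)-\varepsilon\le\frac{|X+k\I|}{|X|}\le\exp\Bigl(\frac{4gk}{1-2g}\Bigr).
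\end{equation}

First take $\theta=1$ and $\varepsilon=2/5$, so that the left side exceeds $3/2$.
Put $k_1=k_1(1,2/5)$ and $k=\lceil k_1/\rho\rceil\le2k_1/\rho$.
Then~\eqref{eq:root} gives $\log(3/2)\le8gk\le16k_1g/\rho$.
This proves $g\ge c\rho$ for an absolute constant $c>0$.

Now fix $0<\theta<1$, and take $\varepsilon=\theta^2$ and $k=\lceil\theta/\rho\rceil$.
As $\rho\to0$, we have $k\to\infty$, $k\rho\to\theta$ and $g\to0$.
So~\eqref{eq:root} applies and gives
\[
 \liminf_{\rho\to0}\frac g\rho\ge\frac{\log\bigl(2\Phi(2\theta)-\theta^2\bigr)}{4\theta},
\]
where the limit is taken over all matroids.
Since $2\Phi(2\theta)=1+4\theta/\sqrt{2\pi}+O(\theta^2)$, the right side tends to $1/\sqrt{2\pi}$ as $\theta\to0$.
\end{proof}

\section{Further proofs}\label{sec:further}

The two corollaries only require estimates for $\rho$.

\begin{proof}[Proof of Corollary~\ref{cor:minor}]
The uniform matroid of rank two on $n\ge2$ points has $\rho\le2/\sqrt n$.
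A projective geometry of rank $d$ over a finite field has $\rho\le d/\sqrt{2^d-1}$.
These matroids are simple, so Theorem~\ref{thm:main} shows that either condition in the corollary is sufficient.

Suppose that neither condition holds.
The Growth Rate Theorem of Geelen, Kung and Whittle~\cite{GKW} states that there is then a constant $C$ such that every simple matroid in $\mathcal M$ of rank $r$ has at most $Cr^2$ elements.
Applying this to the restrictions of a simple $M\in\mathcal M$ gives $\rho(M)\ge C^{-1/2}$.
Hence $m(M)\le1/2-cC^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hyper}]
Represent each $s$-subset of $[n]$ by the indicator vector, over $\mathbb F_2$, of its $(s-1)$-subsets.
In the resulting matroid, a hypergraph is dependent exactly when it contains a mod $2$ cycle.
By Theorem~\ref{thm:main}, it suffices to show that $|T|\le\rk(T)^2$ for every nonempty hypergraph $T$.

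Suppose that $T$ covers $N$ vertices, and that the vertex $v$ has maximum degree $D$.
The edges through $v$ are independent, since for each such edge $e$ the set $e\setminus\{v\}$ lies in no other edge through $v$.
So $\rk(T)\ge D$.
We can also choose at least $N/s$ edges in succession, each containing a previously uncovered vertex.
As $s\ge2$, each has an $(s-1)$-subset lying in no earlier edge, so these edges are independent.
Thus $|T|\le DN/s\le\rk(T)^2$.
\end{proof}

For many colors, Proposition~\ref{prop:boost} applies directly.

\begin{proof}[Proof of Theorem~\ref{thm:colors}]
Write $\rho=\rho(M)$.
A set has a $k$-coloring with no monochromatic circuit exactly when it belongs to $k\I$.
Fix $\varepsilon>0$ and a positive integer $L$ with $\Phi(-L\varepsilon)\le\varepsilon$.
We show that $|m_k(M)-\Phi(-k\rho)|\le2\varepsilon$ once $k$ is large in terms of $\varepsilon$.

For the upper bound, if $k\rho<\varepsilon$ then $m_k(M)\le1/2\le\Phi(-k\rho)+\varepsilon$.
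Otherwise let $\theta$ be the largest element of $\{\varepsilon,2\varepsilon,\dots,L\varepsilon\}$ not exceeding $k\rho$.
Then $\Phi(-\theta)\le\Phi(-k\rho)+\varepsilon$.
If an admissible family has density $\alpha\ge\Phi(-\theta)$, then~\eqref{eq:disjoint} and Proposition~\ref{prop:boost} give, for large $k$,
\[
 1-\alpha\ge G_\theta(\alpha)-\varepsilon\ge\Phi(\theta)-\varepsilon.
\]
Hence $m_k(M)\le\Phi(-\theta)+\varepsilon\le\Phi(-k\rho)+2\varepsilon$.

The lower bound is trivial if $k\rho>L\varepsilon$, and follows from Construction~\ref{cons:katona} if $\rho=0$.
Otherwise let $T$ attain $\rho$, so that $|T|\ge\rho^{-2}\ge(k/(L\varepsilon))^2$.
Take all sets $F$ with
\[
 2|F\cap T|-|T|>k\rk(T)=k\rho\sqrt{|T|}.
\]
Any two share more than $k\rk(T)$ elements of $T$, so their intersection is not in $k\I$.
Convergence of distribution functions in the central limit theorem is uniform, so for large $k$ this family has density at least $\Phi(-k\rho)-\varepsilon$.
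\end{proof}

\section{Concluding remarks}\label{sec:concluding}

We have shown that a matroid admits circuit-intersecting families of density close to $1/2$ only when some set $T$ has rank much smaller than $\sqrt{|T|}$, and that Katona's family on the best such set then has asymptotically the smallest gap.
When $\rho(M)$ is bounded away from zero, taking a root in Pl\"unnecke's inequality loses a constant factor, and our argument does not identify the extremal families.

\begin{question}\label{q:exact}
Is it true that every matroid $M$ satisfies
\[
 m(M)=\max_{T\subseteq E}\ \Prob\Bigl(\operatorname{Bin}(|T|,1/2)>\frac{|T|+\rk(T)}2\Bigr)?
\]
\end{question}

For uniform matroids this is Katona's theorem.
For graphic matroids, a positive answer would reduce to a comparison of binomial tails the question of whether the bound $1/8$ of Ellis, Filmus and Friedgut extends from odd cycles to all cycles.

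\subsection*{Note on AI use}
This note was written by an AI model.

\end{document}
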